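\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\WW}{\mathbb W}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\bB}{\mathbf B}
\newcommand{\bX}{\mathbf X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gr}{Gr}
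\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Integral $K$-theory of the moduli space of flat connections]{The integral equivariant $K$-theory of the moduli space of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group, and let $\calM_g$ be the moduli space of flat $G$-connections on a surface of genus $g$ with one boundary circle. We compute $K_G^*(\calM_g)$ over the integers, as a module and as a ring. The fibration $\Omega G\to\calM_g\to G^{2g}$ satisfies the Leray--Hirsch theorem in equivariant $K$-theory, although it need not do so in integral cohomology. The ring is topologically generated by the Atiyah--Bott classes, the exterior powers of the even ones, and one line bundle. We deduce that the equivariant $K$-theory of the representation variety of a closed oriented surface is torsion-free and generated by the same classes. No prime is excluded. We prove analogous results for a large class of Hamiltonian loop group spaces.
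\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a compact, simple, simply connected Lie group with loop group $LG$. A Hamiltonian $LG$-space $\calM$ with proper moment map is the total space of a fibration
\begin{equation}\label{eq:fibration}
\Omega G\longrightarrow\calM\xrightarrow{\ \pi\ }M,
\end{equation}
where $M$ is a compact quasi-Hamiltonian $G$-space with moment map $\Phi:M\to G$ \cite{AMM}. The basic example is the moduli space $\calM_g$ of flat connections on a surface of genus $g$ with one boundary circle. Here $M=G^{2g}$, the map $\Phi$ is the product of commutators, and $\Phi^{-1}(e)$ is the representation variety $\Hom(\pi_1\Sigma,G)$ of the closed oriented surface $\Sigma$ of genus $g$. The ring $K_G^*(\calM_g)$ is the topological $K$-theory of the stack of holomorphic $G_\C$-bundles on $\Sigma$.

Harada, Jeffrey and Selick \cite{HJS,HJS2} computed $K_G^*(\Omega G)$ for $G=SU(2)$ as a first step toward $K_G^*(\calM)$. They also named the obstacle to going further, which is that equivariant $K$-theory has no Serre spectral sequence to apply to \eqref{eq:fibration}. In this manuscript we compute $K_G^*(\calM_g)$ for every $G$ and every $g$.

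We now describe the answer. Up to equivariant homotopy, $\calM_g$ parametrizes $G$-bundles on $\Sigma$ framed at a point, so a representation $V$ of $G$ defines a vector bundle on $\Sigma\times\calM_g$. Its K\"unneth components are $V$ itself and the \emph{Atiyah--Bott classes}
\[
b_1(V),\dots,b_{2g}(V)\in K_G^{-1}(\calM_g),\qquad f(V)\in K_G^0(\calM_g).
\]
There is also a line bundle $\calD$, obtained from the generator of $H^4(BG;\Z)$. Precise definitions are in Section~\ref{sec:classes}. We call a subring of $K_G^*(X)$ \emph{dense} if, for every $G$-map from a finite $G$-complex $Z$ to $X$, it has the same image in $K_G^*(Z)$ as the whole ring. Let $V_1,\dots,V_r$ be the fundamental representations, $T$ a maximal torus, and $\Lambda$ the coroot lattice.

\begin{theorem}\label{thm:main}
Let $G$ be compact, simple and simply connected, and let $g\ge0$.
\begin{enumerate}
\item Restriction to the fibre $K_G^*(\calM_g)\to K_G^*(\Omega G)\cong\prod_{n=0}^\infty R(G)$ is surjective, and there is an isomorphism of $K_G^*(G^{2g})$-modules
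\[
K_G^*(\calM_g)\cong{\textstyle\bigwedge}_{R(G)}\bigl[\,b_j(V_i)\mid 1\le i\le r,\ 1\le j\le 2g\,\bigr]\otimes_{R(G)}K_G^*(\Omega G).
\]
\item The classes $b_j(V_i)$, the exterior powers $\lambda^nf(V_i)$ for $n\ge1$, and $\calD$ generate a dense $R(G)$-subalgebra of $K_G^*(\calM_g)$.
\item Restriction to the $T$-fixed points identifies the ring $K_G^*(\calM_g)$ with the closure, in the product topology on $\prod_{\eta\in\Lambda}R(T)\otimes H^*(T^{2g};\Z)$, of the $R(G)$-algebra generated by the explicit elements \eqref{eq:formulas}.
\item The ring $K_G^*\bigl(\Hom(\pi_1\Sigma,G)\bigr)$ is torsion-free as an abelian group, and the classes in \textup{(2)} generate it as an $R(G)$-algebra.
\end{enumerate}
\end{theorem}

The method applies to other Hamiltonian $LG$-spaces as well.

\begin{theorem}\label{thm:general}
Let $\calM$ be a Hamiltonian $LG$-space with proper moment map, and let $M=\calM/\Omega G$. Suppose that $K_G^*(M)$ is a free $R(G)$-module and that $H^3(M;\Z)$ is torsion-free. Then $K_G^*(\calM)$ is a direct product of copies of $R(G)$. There are a $G$-line bundle $\calD$ and classes $f_1,\dots,f_r\in K_G^0(\calM)$ such that $\calD$ and the $\lambda^nf_i$ generate a dense $K_G^*(M)$-subalgebra. The ring $K_G^*(\Phi^{-1}(e))$ is torsion-free, and these classes generate it over $K_G^*(M)$.
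\end{theorem}

The generation statement for $\Phi^{-1}(e)$ is an integral $K$-theory version of the quasi-Hamiltonian surjectivity theorem of Bott, Tolman and Weitsman \cite[Theorem~3]{BTW}. Harada and Selick predicted such a version in \cite[\S1]{HS}, where they also posed the problem of computing the integral $K$-theory of moduli spaces of flat connections. Torsion-freeness extends to surfaces with arbitrary holonomies prescribed at marked points (Corollary~\ref{cor:parabolic}).

With rational coefficients, the generation statements in Theorem~\ref{thm:main} were observed by Teleman \cite[\S2]{Tel}. The content of our theorem is that they hold over $\Z$ once exterior powers are included, and that there is no torsion. This is special to $K$-theory. The analogue of part~(1) in integral cohomology is false for $G=F_4$ (Remark~\ref{rem:sharp}).

The proof has three steps. We first treat $g=0$. The fibre of $K_T^*(\Omega G)$ at a maximal ideal of $R(T)$ is the mod $p$ $K$-theory of the loop space of a centralizer in $G$, and we analyze it with the operation $a\mapsto(\psi^pa-a^p)/p$. The idea of controlling Hopf algebras by this operation, with $H^2$ playing an exceptional role, comes from the non-equivariant work of Bousfield \cite{Bou}. Next, we regard the generators as a loop map from $\Omega G$ to a product of infinite Grassmannians, and show that this map is faithfully flat on equivariant $K$-homology. The fibration \eqref{eq:fibration} becomes trivial when its structure group is extended along this map, so faithfully flat descent can take the place of the Serre spectral sequence. Finally, we pass to $\Phi^{-1}(e)$ by the surjectivity theorem of \cite{HS}.

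\bigskip
\noindent\textbf{Notation.} The following conventions are used throughout.
\begin{itemize}
\item $W$ is the Weyl group and $\Lambda^*$ the weight lattice. Thus $R(T)=\Z[\Lambda^*]$ and $R(G)=R(T)^W=\Z[V_1,\dots,V_r]$. The exponential map of $T$ has kernel $\Lambda$.
\item We write $V=\sum m_\mu e^\mu$, and $\partial_\eta V=\sum m_\mu\langle\mu,\eta\rangle e^\mu$ for $\eta\in\Lambda$.
\item $\kappa$ is the basic inner product, also viewed as a map $\Lambda\to\Lambda^*$. It takes each coroot to an integer multiple of its root, and $\kappa\alpha^\vee=\alpha$ when $\alpha$ is long.
\item $K_G^*$ is representable $K$-theory, and $\lambda_t=\sum t^n\lambda^n$.
\item An \emph{equivalence} of $G$-spaces is a $G$-map which is a weak equivalence on the fixed set of every closed subgroup.
\end{itemize}

\section{Classical Results}\label{sec:history}

In this section we recall earlier computations and state the results that we use.

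Atiyah and Bott \cite{AB} showed that $H_G^*(\calM_g;\Q)$ is freely generated by K\"unneth components of characteristic classes. For unitary groups they also found integral generators, and proved that the smooth moduli spaces have torsion-free cohomology. Groechenig and Shen \cite{GS} proved torsion-freeness of $K$-theory for smooth moduli of Higgs bundles in type $A$. Teleman and Woodward \cite{TW} computed the indices of Atiyah--Bott classes for general $G$. Adem and G\'omez \cite{AG} studied the equivariant $K$-theory of spaces of commuting elements, including $\Hom(\Z^2,SU(2))$.

More is known about the fibre $\Omega G$. Clarke \cite{Cl} computed its non-equivariant $K$-theory. Schubert bases for its torus-equivariant $K$-theory are constructed in \cite{KK,LSS}, and its equivariant Pontryagin ring is described over $\C$ in \cite{BFM}. Recently L\"owit \cite{Low} described the $K$-theory ring with complex coefficients, including the loop rotation action, which we do not consider. He showed that it is finitely generated as a complete $\lambda$-ring, and announced further work on integral coefficients.

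The $K$-theory of the base $G^{2g}$ is determined by the next theorem. Let $dV\in K_G^{-1}(G)$ be the class of the automorphism $(h,v)\mapsto(h,hv)$ of $G\times V$.

\begin{theorem}[Brylinski--Zhang \cite{BZ}]\label{thm:BZ}
$K_G^*(G)$ is the exterior algebra over $R(G)$ on $dV_1,\dots,dV_r$.
\end{theorem}

Let $KU_G$ be the equivariant $K$-theory spectrum and $E$ its fixed point ring spectrum. The homotopy groups of $E$ are $R(G)$ in even degrees and zero in odd degrees.

\begin{theorem}[Mathew--Naumann--Noel {\cite[\S8]{MNN}}]\label{thm:MNN}
Passage to fixed points is a symmetric monoidal equivalence from $KU_G$-modules to $E$-modules. The same holds with $T$ in place of $G$.
\end{theorem}

For a $G$-space $X$ put $E[X]=(KU_G\wedge X_+)^G$ and $K_*^G(X)=\pi_*E[X]$. The functor $E[-]$ preserves homotopy colimits, takes products to tensor products over $E$, and takes finite $G$-complexes to dualizable modules. Moreover $K_G^*(X)=\pi_{-*}\Hom_E(E[X],E)$. In particular, if $K_*^G(X)$ is a free $R(G)$-module, then $K_G^*(X)$ is its dual. Since $R(T)$ is finite and free over $R(G)$ \cite{St}, we also obtain
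\begin{equation}\label{eq:basechange}
K_*^T(X)=R(T)\otimes_{R(G)}K_*^G(X),\qquad K_T^*(X)=R(T)\otimes_{R(G)}K_G^*(X).
\end{equation}
Every projective $R(G)$-module is free, by the Quillen--Suslin theorem if it is finitely generated and by \cite{Bass} otherwise.

\begin{theorem}[Harada--Selick {\cite[Theorem~1.1 and \S3]{HS}}]\label{thm:HS}
Let $\calM$ be a Hamiltonian $LG$-space with proper moment map. Then $\calM$ is $G$-homotopy equivalent to the homotopy fibre of $\Phi$ over $e$. Restriction to the zero level of the moment map is a surjection $K_G^*(\calM)\to K_G^*(\Phi^{-1}(e))$.
\end{theorem}

For any compact connected Lie group, the inclusion of the polynomial based loops in the continuous ones is a weak equivalence \cite[\S8.6]{PS}. Applying this to the identity components of centralizers shows that $\Omega_{\rm poly}G\to\Omega G$ is an equivalence of $G$-spaces. Let $X_n\subset\Omega_{\rm poly}G$ be the union of the Schubert cells of complex dimension at most $n$. Each $X_n/X_{n-1}$ is a finite wedge of one-point compactifications of complex representations of $T$. By the Thom isomorphism, $K_T^*(X_n)$ is finite and free, it is concentrated in even degrees, and it surjects onto $K_T^*(X_{n-1})$. Hence
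\[
\calO_T:=K_0^T(\Omega G)=\varinjlim\Hom_{R(T)}\bigl(K_T^0(X_n),R(T)\bigr)
\]
is free, with dual $K_T^0(\Omega G)$. By \eqref{eq:basechange}, $\calO:=K_0^G(\Omega G)$ is projective over $R(G)$, hence free, and $K_1^G(\Omega G)=0$. Since $\Omega G$ is a double loop space, $\calO$ and $\calO_T$ are commutative Hopf algebras.

Finally, we use Borel's theorem that the centralizer of any element of $G$ is connected.

\section{The Atiyah--Bott classes and their restrictions to the fixed points}\label{sec:classes}

In this section we define the generators and compute them on the $T$-fixed set.

Let $G$ act on the bar constructions $EG$ and $BG$ by conjugation. Then $G\to\Omega BG$ is an equivalence. The surface $\Sigma$ is the mapping cone of the product of commutators $w:S^1\to\bigvee_{2g}S^1$, so we may identify
\[
\calM_g\simeq\Map_*(\Sigma,BG).
\]
A representation $V$ gives a $G$-vector bundle $\mathcal V=EG\times_GV$ on $BG$, whose fibre at the base point is $V$. Let $q\in H^4(BG;\Z)$ be the generator corresponding to the quadratic form $\frac12\kappa$. The Borel construction of $BG$ is $BG\times BG$, and $\tilde q=q\otimes1-1\otimes q\in H_G^4(BG;\Z)$ vanishes at the base point. Let $\ev:\Sigma\times\calM_g\to BG$ be evaluation. Using slant products, we define
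\[
b_j(V)=\ev^*\mathcal V/[S^1_j],\qquad f(V)=\ev^*\mathcal V/[\Sigma],\qquad c_1(\calD)=\ev^*\tilde q/[\Sigma].
\]
Here $[S^1_j]$ and $[\Sigma]$ are the fundamental classes, in the reduced theories, of the $j$th circle and of $\Sigma$. The last formula determines $\calD$ because $H_G^2(-;\Z)$ classifies $G$-line bundles \cite[\S6]{AS}. Up to sign, $b_j(V)$ is the pullback of $dV$ from the $j$th factor of $G^{2g}$.

The $T$-fixed set is $\Map_*(\Sigma,BT)\simeq\Lambda\times T^{2g}$. We identify $K^*(T^{2g})$ with $H^*(T^{2g};\Z)$ by the Chern character. Let $u_j\in\Lambda\otimes H^1(T^{2g})$ be the class of the $j$th projection, and put
\[
\theta_\mu=\sum_{j=1}^g\mu(u_j)\,\mu(u_{j+g}),\qquad\theta=\sum_{j=1}^g\kappa(u_j,u_{j+g}).
\]

\begin{lemma}\label{lem:formulas}
On the component indexed by $\eta\in\Lambda$ we have
\begin{equation}\label{eq:formulas}
\begin{gathered}
b_j(V)|_\eta=\sum_\mu m_\mu e^\mu\,\mu(u_j),\qquad\calD|_\eta=e^{\kappa\eta}\exp(-\theta),\\
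\lambda_tf(V)|_\eta=\prod_\mu\Bigl((1+te^\mu)^{\langle\mu,\eta\rangle}\exp\Bigl(-\frac{te^\mu}{1+te^\mu}\,\theta_\mu\Bigr)\Bigr)^{m_\mu}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j\in H^1(\Sigma)$ be dual to the circles, numbered so that $a_ja_{j+g}$ is the orientation class $\omega$. On this component the universal bundle reduces to the $T$-bundle with Chern class $c=\omega\eta+\sum a_ju_j$. The line bundle associated to a weight $\mu$ has Chern character
\[
1+\sum_ja_j\,\mu(u_j)+\omega\bigl(\langle\mu,\eta\rangle-\theta_\mu\bigr).
\]
This gives the first formula, and also $\psi^nf(V)|_\eta=\sum m_\mu e^{n\mu}(\langle\mu,\eta\rangle-n\theta_\mu)$. The last formula follows from $\log\lambda_t=\sum(-1)^{n-1}t^n\psi^n/n$. If $\xi\in\Lambda\otimes H^2(BT)$ is the universal class, then $\ev^*\tilde q$ restricts to $q(\xi+c)-q(\xi)$. The coefficient of $\omega$ in this class is $\kappa(\eta,\xi)-\theta$, which gives the second formula.
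\end{proof}

\section{Generators for the equivariant $K$-theory of $\Omega G$}\label{sec:generators}

In this section $g=0$, and we write $R=R(T)$. Let $A\subset K_T^0(\Omega G)$ be the $R$-subalgebra generated by $\calD$ and the $\lambda^nf(V_i)$. Our goal is the following.

\begin{theorem}\label{thm:generators}
The restriction $A\to K_T^0(X_n)$ is surjective for every $n$.
\end{theorem}

By freeness and the localization theorem \cite{Seg}, classes on $\Omega G$ and on $\Omega G\times\Omega G$ are determined by their values at the $T$-fixed points. By \eqref{eq:formulas} we have $f(V)|_\eta=\partial_\eta V$, so $f$ is a derivation and $f(V)$ is primitive. Also $\calD|_\eta$ and $\lambda_tf(V)|_\eta$ are multiplicative in $\eta$. It follows that $A$ is a $\lambda$-subring which contains every $f(V)$ and is stable under translation by $\Lambda$.

Every maximal ideal of $R$ has finite residue field. By Nakayama's lemma, it suffices to prove Theorem~\ref{thm:generators} after base change along each ring homomorphism $x:R\to k=\overline\F_p$. We fix such an $x$. The kernel of $x:\Lambda^*\to k^\times$ is the annihilator of a finite cyclic subgroup $S\subset T$ of order prime to $p$. Choose a generator $s$ of $S$, so that
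\begin{equation}\label{eq:xs}
x(e^\mu)=x(e^\nu)\iff e^\mu(s)=e^\nu(s).
\end{equation}
Let $L$ be the centralizer of $s$. It is connected. We denote its Weyl group by $W_L$, its coroot lattice by $\Lambda_L$, and its semisimple rank by $l$. Then $\pi_1L=\Lambda/\Lambda_L$, and $W_L$ is the stabilizer in $W$ of both $s$ and $x$.

Let $\WW$ be the ring of Witt vectors of $k$. Teichm\"uller representatives lift $x$ to a homomorphism $R(S)\to\WW$. For compact $T$-spaces $X$ we obtain a natural ring homomorphism
\[
\rho:K_T^0(X)\to K_S^0(X^S)=R(S)\otimes K^0(X^S)\to\WW\otimes K^0(X^S).
\]
Modulo $p$, it takes the Thom class of a representation $U$ to the Thom class of $U^S$ multiplied by factors $1-x(e^\mu)$ with $\mu$ nontrivial on $S$. These factors are nonzero. By induction over the cells, $\rho$ therefore induces isomorphisms $k\otimes_RK_T^0(X_n)\cong k\otimes K^0(X_n^S)$. Dualizing and passing to the limit gives an isomorphism of Hopf algebras
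\begin{equation}\label{eq:fibre}
k\otimes_R\calO_T\cong k\otimes K_0(\Omega L)=k[\pi_1L]\otimes C,\qquad C:=k\otimes K_0(Y),
\end{equation}
where $Y$ is the identity component of $\Omega L$. We must show that no nonzero element of \eqref{eq:fibre} annihilates $A$. We treat in turn the components of $\Omega L$, the group $H_2(Y;k)$, and the remaining primitive elements of $C$.

\begin{lemma}\label{lem:CRT}
Let $F$ be $k$ or $\C$, and let $\fm\subset F[\Lambda^*]$ be the maximal ideal of $x$ or of $s$, respectively. Every $W_L$-invariant $U\in F[\Lambda^*]$ is congruent modulo $\fm^3$ to an element of $F\otimes R(G)$.
\end{lemma}

\begin{proof}
Choose $h$ congruent to $1$ modulo $\fm^3$ and to $0$ modulo the cubes of the other $W$-conjugates of $\fm$. Replacing $h$ by the product of its $W_L$-conjugates, we may assume that it is $W_L$-invariant. Then $\sum_{w\in W/W_L}w(hU)$ has the required property.
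\end{proof}

Let $\vartheta$ denote the highest root. We choose the simple roots so that $s=\exp\xi$ with $\alpha_i(\xi)\ge0$ and $\vartheta(\xi)\le1$. A system of simple roots for $L$ then consists of the $\alpha_i$ with $\alpha_i(\xi)=0$, together with $-\vartheta$ if $\vartheta(\xi)=1$. These form a proper subdiagram of the extended Dynkin diagram.

\begin{lemma}\label{lem:components}
The order $N$ of the torsion subgroup of $\pi_1L$ is prime to $p$. If $\eta',\eta''\in\Lambda$ satisfy $x(a|_{\eta'})=x(a|_{\eta''})$ for all $a\in A$, then $\eta'-\eta''\in\Lambda_L$.
\end{lemma}

\begin{proof}
We first claim that if $\eta\in\Lambda\cap\Q\Lambda_L$ and $x(e^{\kappa\eta})=1$, then $\eta\in\Lambda_L$. Write $\eta=c\,\vartheta^\vee+\sum c_i\alpha_i^\vee$ with rational coefficients, where the sum is over the $i$ with $\alpha_i(\xi)=0$, and where $c=0$ unless $\vartheta(\xi)=1$. Then $c=\kappa(\eta,\xi)$, which is an integer by \eqref{eq:xs}. Since the simple coroots form a basis of $\Lambda$, the $c_i$ are integers too. This proves the claim.

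If $p\eta\in\Lambda_L$, then $x(e^{\kappa\eta})^p=1$ and so $x(e^{\kappa\eta})=1$. The claim therefore gives the first assertion.

For the second, put $\eta=\eta'-\eta''$. By \eqref{eq:formulas} we have $x(e^{\kappa\eta})=1$ and
\[
\prod_\mu\bigl(1+t\,x(e^\mu)\bigr)^{m_\mu\langle\mu,\eta\rangle}=1\quad\text{in }k(t)
\]
for every $V\in R(G)$. By unique factorization, the integers $m_\mu\langle\mu,\eta\rangle$ sum to zero over the weights with any given value of $x(e^\mu)$. By \eqref{eq:xs}, $(\partial_\eta V)(s)=0$ in $\C$. By Lemma~\ref{lem:CRT}, the same holds with $V$ replaced by $e^\chi$ for any weight $\chi$ vanishing on $\Lambda_L$. Hence $\eta\in\Q\Lambda_L$, and the claim applies.
\end{proof}

The space $Y$ is simply connected, and its homology is free, of finite type and concentrated in even degrees. We replace it by a CW complex with one vertex and only even cells. Let $Y_n$ be the $2n$-skeleton and put $C_n=k\otimes K_0(Y_n)\subset C$. Let $P\subset C$ be the space of primitive elements and put $P_n=P\cap C_n$. Thus $P_0=0$ and $P_1=H_2(Y;k)$.

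For a root $\beta$ of $G$, the bottom Schubert variety in the loop space of the corresponding $SU(2)$ is a $T$-invariant sphere $S_\beta\subset\Omega G$. Its fixed points are $0$ and $\beta^\vee$, and $T$ rotates it with weight $\pm\beta$. The formula
\begin{equation}\label{eq:zbeta}
z_\beta(a)=\frac{a|_{\beta^\vee}-a|_0}{e^\beta-1}
\end{equation}
therefore defines an element $z_\beta\in\calO_T$. If $\beta$ is a root of $L$, its image in \eqref{eq:fibre} is $\pm[S_\beta]\in P_1$.

\begin{lemma}\label{lem:H2}
No nonzero element of $P_1$ annihilates $A$.
\end{lemma}

\begin{proof}
Choose a long root $\beta_j$ of each simple factor $L_j$ of $L$. The classes $[S_{\beta_j}]$ form a basis of $H_2(Y)=\pi_3(L)$. Suppose that $\sum c_jz_{\beta_j}$ annihilates $A$, with $c_j\in k$.

For a root $\beta$ of $L$ and $U=\sum n_\mu e^\mu\in k[\Lambda^*]$, put
\[
h_\beta(U)=\sum_\mu n_\mu\,x(e^\mu)\binom{\langle\mu,\beta^\vee\rangle}{2}.
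\]
This is a second order Taylor coefficient at $x$, so it vanishes on $\fm^3$. For $V\in R(G)$ we have $x\bigl(z_\beta(f(V))\bigr)=h_\beta(V)$, because a pair of weights $\mu,s_\beta\mu$ with $\langle\mu,\beta^\vee\rangle=m>0$ contributes $m^2x(e^\mu)$ to each side. By Lemma~\ref{lem:CRT}, $\sum c_jh_{\beta_j}$ vanishes on all $W_L$-invariants.

Suppose that $L_j$ is of classical type, and let $\varpi\in\Hom(\Lambda_L,\Z)$ be the highest weight of its standard representation. The cokernel of $\Lambda^*\to\Hom(\Lambda_L,\Z)$ has order $N$, so some $\nu\in\Lambda^*$ restricts to $N\varpi$. Let $U$ be the sum of the $W_L$-orbit of $e^\nu$. Then $h_{\beta_i}(U)=0$ for $i\ne j$, while
\[
h_{\beta_j}(U)=\begin{cases}N^2x(e^\nu)&\text{in types $A$ and $C$},\\2N^2x(e^\nu)&\text{in types $B$ and $D$}.\end{cases}
\]
By Lemma~\ref{lem:components}, $c_j=0$ if $L_j$ has type $A$ or $C$, and also if $p$ is odd and $L_j$ has type $B$ or $D$.

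If $G$ has type $A$ or $C$, then so does every $L_j$, and we are done. In general, the diagram of a factor not of type $A$ or $C$ contains a branch node or a multiple bond. The extended Dynkin diagrams show that the long roots of such a factor are long in $G$. They also show that two such factors can occur only if $G$ has type $B$ or $D$ and the diagram of $L$ contains all the end nodes. In that case, the linear relation among the coroots of the extended diagram has coefficient $1$ at the end nodes and $2$ elsewhere. Half the sum of the coroots at the end nodes is then an element of order $2$ in $\Lambda/\Lambda_L$. Hence $p$ is odd, all the factors are classical, and all the $c_j$ vanish.

In the remaining case at most one $c_j$ is nonzero, and the corresponding $\beta_j$ is long in $G$. Since $z_{\beta_j}(\calD)=1$, this coefficient vanishes too.
\end{proof}

We now bring in the Adams operation. Put $B=\varprojlim\WW\otimes K^0(Y_n)$, with augmentation ideal $\fb$. We regard elements of $C$ as functionals $B\to k$. The primitive ones are those which vanish on $1$ and on $\fb^2$. Let $\sigma$ be the Frobenius automorphism of $\WW$. The ring $B$ is torsion-free and $\sigma\otimes\psi^p$ lifts its Frobenius, so we may define
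\[
\delta(b)=\bigl((\sigma\otimes\psi^p)(b)-b^p\bigr)/p.
\]
The same definition applies to the spaces $Y_n$ and their products. We have
\begin{equation}\label{eq:delta}
\delta\Bigl(\sum y_i\Bigr)=\sum\delta(y_i)-\frac{(\sum y_i)^p-\sum y_i^p}{p},\qquad
\delta(ab)=a^p\delta(b)+b^p\delta(a)+p\,\delta(a)\delta(b),
\end{equation}
and $\delta(cb)=\sigma(c)\delta(b)+\delta(c)b^p$ for $c\in\WW$. It follows that, for $u\in P_n$, the formula
\[
(\delta^*u)(b)=u(\delta b)^{1/p}\qquad(b\in\fb)
\]
defines an element $\delta^*u\in P_n$.

\begin{lemma}\label{lem:delta}
Let $u\in P$.
\begin{enumerate}
\item If $u$ annihilates $A$, then so does $\delta^*u$.
\item If $u\in P_n$ with $n\ge2$, then $\delta^*u\in P_{n-1}$.
\item We have $\delta^*(u^p)=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\rho:A\to B$ carries $\psi^p$ to $\sigma\otimes\psi^p$, because $\sigma$ raises Teichm\"uller representatives to the $p$th power. The operation $(\psi^pa-a^p)/p$ is an integer polynomial in the exterior powers of $a$, so it preserves $A$. By \eqref{eq:delta}, the $\WW$-span of $\rho(A)$ is stable under $\delta$.

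(2) Suppose that $b$ vanishes on $Y_{n-1}$. Its restriction to $Y_n$ comes from a wedge of $2n$-spheres, on which products vanish and $\psi^p$ is multiplication by $p^n$. So $\delta(b)|_{Y_n}$ is divisible by $p^{n-1}$, and $u(\delta b)=0$.

(3) Let $u\in P_n$ and $b\in\fb$, and let $m:(Y_n)^p\to Y$ be multiplication. There is a ring homomorphism
\[
\phi:\WW\otimes K^0\bigl((Y_n)^p\bigr)\to k[\epsilon_1,\dots,\epsilon_p]/(\epsilon_1^2,\dots,\epsilon_p^2)
\]
which sends the pullback of $c\in\fb$ from the $i$th factor to $u(c)\epsilon_i$. By the definition of the Pontryagin product, $u^p(\delta b)$ is the coefficient of $\epsilon_1\cdots\epsilon_p$ in $\phi(\delta(m^*b))$. Write
\[
m^*b=b_1+\dots+b_p+\sum y_\nu,
\]
where $b_i$ is the pullback of $b$ from the $i$th factor, and each $y_\nu$ is a product of pullbacks of elements of $\fb$ from at least two distinct factors. We expand $\delta(m^*b)$ by the first formula of \eqref{eq:delta}. The terms $\delta(b_i)$ involve only one factor, and $\phi(\delta y_\nu)=0$ by the second formula. What remains is a homogeneous integer polynomial of degree $p$ in the $b_i$ and $y_\nu$. Counting degrees in the $\epsilon_i$, we see that only the monomial $b_1\cdots b_p$ contributes. Its coefficient is $-(p-1)!\equiv1\pmod p$. Hence $u^p(\delta b)=u(b)^p$.
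\end{proof}

Let $\fn$ be the augmentation ideal of $C$.

\begin{lemma}\label{lem:smooth}
We have $\dim\fn/\fn^2\le l$, and every element of $P\cap\fn^2$ is the $p$th power of an element of $P$.
\end{lemma}

\begin{proof}
We first show that $C$ is reduced. If not, choose a nonzero $c\in C_n$ with $c^p=0$ and $n$ minimal. The reduced coproduct of $c$ lies in $C_{n-1}\otimes C_{n-1}$. Frobenius is injective on this space, by the minimality of $n$ and because $k$ is perfect. So $c$ is primitive, and $c=\delta^*(c^p)=0$, a contradiction.

The filtration $(C_n)$ is multiplicative, and $\dim C_n=O(n^l)$ because $H_*(Y;\Q)$ is a polynomial ring on $l$ generators. Every finitely generated subalgebra of $C$ therefore has Krull dimension at most $l$. Now $C$ is the directed union of its finitely generated Hopf subalgebras \cite[\S3.3]{Wat}. Being reduced, these are the coordinate rings of smooth groups of dimension at most $l$. This gives the bound on $\fn/\fn^2$.

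An element $u\in P\cap\fn^2$ defines a homomorphism from one of these smooth groups to $\mathbb G_a$, with zero differential at the identity. Hence $du=0$ everywhere, and $u=v^p$ for some $v\in C$. Since $u$ is primitive and $C\otimes C$ is reduced, $v$ is primitive.
\end{proof}

The next lemma uses the preceding bound for all $x$ at once.

\begin{lemma}\label{lem:Lie}
An element of $\fn$ which annihilates $f(V_1),\dots,f(V_r)$ lies in $\fn^2$.
\end{lemma}

\begin{proof}
Let $I$ be the augmentation ideal of $\calO_T$. By \eqref{eq:fibre},
\[
k\otimes_RI/I^2\cong(k\otimes\pi_1L)\oplus\fn/\fn^2.
\]
By Lemmas~\ref{lem:components} and~\ref{lem:smooth}, this space has dimension at most $(r-l)+l=r$ for every $x$. Evaluation on the primitive classes $f(V_i)$ defines a map $I/I^2\to R^r$. Let $J$ be its image. It suffices to show that $J=R^r$, for then $k\otimes_RI/I^2\to k^r$ is surjective, and hence injective.

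The module $J$ contains the vectors $v_\eta=(\partial_\eta V_1,\dots,\partial_\eta V_r)$ for $\eta\in\Lambda$. When $\eta$ runs over the simple coroots, their determinant is anti-invariant, and its highest term is the exponential of the sum of the fundamental weights. It is therefore the Weyl denominator $\Delta$, which is $\prod_{\beta>0}(e^\beta-1)$ up to a unit. In particular $J$ has rank $r$. It is finitely generated, and by Nakayama's lemma it is generated by $r$ elements at each maximal ideal. So $J$ is locally free, and the ideal $\det J\subset R$ is locally principal. As $R$ is a unique factorization domain, $\det J$ is principal.

By \eqref{eq:zbeta}, $J$ also contains $v_{\beta^\vee}/(e^\beta-1)$. Every coroot belongs to a basis of $\Lambda$, so $\det J$ contains $\Delta/(e^\beta-1)$ for every positive root $\beta$. These elements have no common factor, since the $e^\beta-1$ are pairwise coprime. Hence $\det J=R$ and $J=R^r$.
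\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
We first show that no nonzero $u\in P$ annihilates $A$. Otherwise, choose such a $u\in P_n$ with $n$ minimal. By Lemma~\ref{lem:H2}, $n\ge2$. By parts (1) and (2) of Lemma~\ref{lem:delta} and minimality, $\delta^*u=0$. By Lemmas~\ref{lem:Lie} and~\ref{lem:smooth}, $u=v^p$ with $v\in P$. Then $v=\delta^*u=0$, a contradiction.

A subalgebra of the finite-dimensional commutative algebra $k\otimes K^0(X_n^S)$ is the whole algebra if it separates points and tangent vectors. Viewed in \eqref{eq:fibre}, the points are elements $[\eta]\in\pi_1L$, and $A$ separates them by Lemma~\ref{lem:components}. A tangent vector at $[\eta]$ has the form $[\eta]\cdot u$ with $u\in P$. Since $A$ is stable under translation by $\Lambda$, this vector annihilates $A$ only if $u$ does, that is, only if $u=0$. Thus $k\otimes_RA\to k\otimes_RK_T^0(X_n)$ is surjective for every $x$.
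\end{proof}

\section{Description of the fibration after a faithfully flat base change}\label{sec:descent}

In this section we use Theorem~\ref{thm:generators} to analyze the homotopy fibre of a $G$-map $\Phi:M\to G$. The main results are Theorems~\ref{thm:descent} and~\ref{thm:LH}.

Let $\bX$ be the infinite loop $G$-space representing $K_G^0(-)^r\times H_G^4(-;\Z)$. The classes $\mathcal V_i-V_i$ and $\tilde q$ define a based $G$-map $BG\to\bX$, and hence a map
\[
\iota:G\to\Omega\bX.
\]
It represents the classes $\pm dV_i$ and a class $\tau\in H_G^3(G;\Z)$ which restricts to a generator of $H^3(G;\Z)$. Let $\bB$ be the loop space of $\Omega\bX$. We use Moore loops, so that $\Omega\iota:\Omega G\to\bB$ is a map of monoids. By Bott periodicity, $\bB$ classifies $r$ elements of $K_G^0$ together with a $G$-line bundle. The map $\Omega\iota$ classifies $f(V_1),\dots,f(V_r)$ and $\calD$.

Let $U_1\subset U_2\subset\cdots$ be representations of $G$ whose union contains every irreducible representation infinitely often. Then $\bB$ is equivalent to the union of the spaces
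\[
\bB_n=\Gr(U_n\oplus U_n)^r\times\mathbb P(U_n),
\]
where $\Gr$ is the Grassmannian of subspaces of all dimensions. The universal class on $\Gr(U_n\oplus U_n)$ is $\mathcal E-U_n$, with $\mathcal E$ the tautological bundle. By the projective bundle theorem \cite{Seg} and its usual extension to Grassmannians, the equivariant $K$-theory of each component is even, finite and free over $R(G)$, and generated by the $\lambda^j\mathcal E$. These classes also generate for the union of the components, by the Chinese remainder theorem, because $\lambda^d\mathcal E$ is a unit on the component of $d$-planes and vanishes on the earlier ones. Thus $K_G^*(\bB_n)$ is even and free, and it is generated by the universal line bundle and the exterior powers of the universal classes. Consequently $K_1^G(\bB)=0$, and
\[
\calB:=K_0^G(\bB)
\]
is a flat commutative Hopf algebra over $R(G)$.

We need a fibre criterion for flatness of the kind studied in \cite{HNS}. We include the short proof.

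\begin{lemma}\label{lem:flat}
Let $D\to D'$ be a homomorphism of flat commutative algebras over a Noetherian ring $R_0$. If it is faithfully flat after base change to every residue field of $R_0$, then it is faithfully flat.
\end{lemma}

\begin{proof}
Surjectivity on spectra can be checked on fibres, so only flatness is at issue. Call a $D$-module $N$ acyclic if $\Tor_i^D(N,D')=0$ for all $i>0$. Suppose some module is not acyclic, and choose an ideal $\fa\subset R_0$ maximal among those which annihilate such a module $N$. If $ab\in\fa$ with $a,b\notin\fa$, then $aN$ and $N/aN$ are acyclic, which is impossible. So $\fa$ is prime. Let $F$ be its residue field. The kernel and cokernel of $N\to N\otimes_{R_0}F$ are directed unions of modules annihilated by ideals larger than $\fa$, so they are acyclic. The module $N\otimes_{R_0}F$ is acyclic by hypothesis, since flatness over $R_0$ allows its Tor groups to be computed over $D\otimes_{R_0}F$. The long exact sequences now show that $N$ is acyclic, a contradiction.
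\end{proof}

\begin{proposition}\label{prop:ff}
The homomorphism $\calO\to\calB$ is faithfully flat.
\end{proposition}

\begin{proof}
For large $m$, the map $X_n\to\bB$ factors through $\bB_m$ up to $T$-homotopy. By Theorem~\ref{thm:generators}, $K_T^0(\bB_m)\to K_T^0(X_n)$ is a surjection of finite free modules, so its dual is split injective. Passing to the limit, we see that $\calO_T\to K_0^T(\bB)$ remains injective after tensoring with any module. By \eqref{eq:basechange}, the same is true of $\calO\to\calB$. Over a field, a commutative Hopf algebra is faithfully flat over any Hopf subalgebra \cite[\S14.1]{Wat}. Now apply Lemma~\ref{lem:flat}.
\end{proof}

Centralizers of general subgroups of $G$ are disconnected. The following standard lemma allows us to disregard them.

\begin{lemma}\label{lem:cyclic}
Let $X\to X'$ be a $G$-map which is a weak equivalence on $S$-fixed sets for every topologically cyclic closed subgroup $S\subset T$. Then $E[X]\to E[X']$ is an equivalence.
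\end{lemma}

\begin{proof}
By \eqref{eq:basechange}, it suffices to show that $KU_T\wedge X_+\to KU_T\wedge X'_+$ is an equivalence on geometric $S$-fixed points for every closed $S\subset T$. For topologically cyclic $S$ this follows from the hypothesis. The geometric $S$-fixed points of $KU_T$ have coefficient ring $R(S)$ with $1-\chi$ inverted for every character $\chi\ne1$. If this ring is nonzero, then the character group of $S$ embeds in the multiplicative group of a field. Its torsion subgroup is then cyclic, so $S$ is topologically cyclic.
\end{proof}

Let $\calM$ and $\calN$ be the homotopy fibres of $\Phi:M\to G$ and $\iota\Phi:M\to\Omega\bX$. Concatenation of paths gives right actions of $\Omega G$ on $\calM$ and of $\bB$ on $\calN$, and $\iota$ induces a compatible map $\calM\to\calN$ over $M$. The space $\calN$ depends only on the $r+1$ classes $\Phi^*dV_i$ and $\Phi^*\tau$.

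\begin{theorem}\label{thm:descent}
For every $G$-map $\Phi:M\to G$ and every $E$-module $F$, the natural map
\[
\pi_*\bigl(F\otimes_EE[\calM]\bigr)\otimes_\calO\calB\longrightarrow\pi_*\bigl(F\otimes_EE[\calN]\bigr)
\]
is an isomorphism. In particular $K_*^G(\calM)\otimes_\calO\calB\cong K_*^G(\calN)$.
\end{theorem}

\begin{proof}
Consider the $G$-map $B(\calM,\Omega G,\bB)\to\calN$ from the two-sided bar construction. Its formation commutes with fixed points. If $S$ is topologically cyclic, then $G^S$ is connected, so $B(\calM^S,\Omega G^S,*)\to M^S$ is a weak equivalence \cite{May}. The $S$-fixed sets of source and target are then fibred over $M^S$ with homotopy fibre $\bB^S$, and our map is an equivalence on fibres. Lemma~\ref{lem:cyclic} and Theorem~\ref{thm:MNN} give
\[
E[\calM]\otimes_{E[\Omega G]}E[\bB]\simeq E[\calN].
\]
Tensor this equivalence with $F$. The K\"unneth spectral sequence of the left side collapses by Proposition~\ref{prop:ff}.
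\end{proof}

Suppose now that
\begin{equation}\label{eq:obstructions}
\Phi^*dV_1=\dots=\Phi^*dV_r=0\ \text{ in }K_G^{-1}(M),\qquad\Phi^*\tau=0\ \text{ in }H_G^3(M;\Z).
\end{equation}
Then $\iota\Phi$ is equivariantly null-homotopic. A null-homotopy gives a $\bB$-equivariant equivalence $\calN\simeq M\times\bB$ over $M$. The composite $\calM\to\calN\to\bB$ classifies elements $f_1,\dots,f_r\in K_G^0(\calM)$ and a $G$-line bundle $\calD$.

\begin{theorem}\label{thm:LH}
Let $M$ be a finite $G$-complex, and assume \eqref{eq:obstructions}.
\begin{enumerate}
\item The classes $\calD$ and $\lambda^nf_i$ generate a dense $K_G^*(M)$-subalgebra of $K_G^*(\calM)$.
\item If $K_G^*(M)$ is a free $R(G)$-module, then $K_*^G(\calM)$ is a finitely generated projective $\calO$-module. It is free over $R(G)$, and $K_G^*(\calM)$ is its $R(G)$-dual.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Z\to\calM$ be a map from a finite $G$-complex. The composite $Z\to M\times\bB$ factors up to homotopy through some $M\times\bB_n$. Let $F$ be the fibre of $E[Z]\to E[M\times\bB_n]$. It is dualizable, so the composite $F\to E[Z]\to E[\calM]$ defines an element of $\pi_0(F^\vee\otimes_EE[\calM])$. This element maps to zero in $\pi_0(F^\vee\otimes_EE[\calN])$. By Theorem~\ref{thm:descent} and faithful flatness, it is zero.

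It follows that, for any $a\in K_G^*(\calM)$, the restriction $a|_Z$ vanishes on $F$. Hence $a|_Z$ lies in the image of
\[
K_G^*(M\times\bB_n)=K_G^*(M)\otimes_{R(G)}K_G^*(\bB_n).
\]
Our description of $K_G^*(\bB_n)$ now gives the assertion.

(2) In this case $K_*^G(M)$ is finite and free. By Theorem~\ref{thm:descent},
\begin{equation}\label{eq:trivial}
K_*^G(\calM)\otimes_\calO\calB\cong K_*^G(M)\otimes_{R(G)}\calB
\end{equation}
is a finite free $\calB$-module. By faithfully flat descent, $K_*^G(\calM)$ is finitely generated and projective over $\calO$. It is therefore projective over $R(G)$, and so free.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

It remains to verify \eqref{eq:obstructions}, to identify the generators in the case of a surface, and to pass to the zero level. We begin with the last of these. As in \cite{AB}, the point is that surjectivity with finite coefficients excludes torsion.

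\begin{proposition}\label{prop:reduction}
Let $\calM$ be a Hamiltonian $LG$-space with proper moment map. Every dense subring of $K_G^*(\calM)$ surjects onto $K_G^*(\Phi^{-1}(e))$. If $K_G^*(\calM)$ is torsion-free, then so is $K_G^*(\Phi^{-1}(e))$.
\end{proposition}

\begin{proof}
The space $\calM$ has the $G$-homotopy type of a $G$-CW complex, so the inclusion of the compact set $\Phi^{-1}(e)$ factors up to homotopy through a finite $G$-complex. The first assertion now follows from Theorem~\ref{thm:HS}.

Given a prime $p$, choose a smooth projective surface $Z$ with $\pi_1Z=\Z/p$, for example a Godeaux--Serre surface. Then $K^1(Z)\cong H^3(Z;\Z)\cong\Z/p$. Give $Z$ the trivial action. For $G$-spaces $X$ there is a natural K\"unneth sequence
\[
0\to K_G^*(X)\otimes K^*(Z)\to K_G^*(X\times Z)\to\Tor_1^\Z\bigl(K_G^*(X),K^*(Z)\bigr)\to0.
\]
The product $\calM\times Z$ is again a Hamiltonian $LG$-space with proper moment map. By Theorem~\ref{thm:HS}, restriction from $X=\calM$ to $X=\Phi^{-1}(e)$ is surjective on the middle terms, and hence on the Tor terms. The Tor term vanishes for $\calM$, so $K_G^*(\Phi^{-1}(e))$ has no $p$-torsion.
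\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By freeness, \eqref{eq:basechange} and localization, $K_G^*(M)$ injects into $K_T^*(M^T)$. The map $\Phi$ takes $M^T$ into $T$, and the moment map condition of \cite{AMM}, applied to elements of the Lie algebra of $T$, shows that $\Phi$ is locally constant on $M^T$. Since $K_T^{-1}$ of a point is zero, $\Phi^*dV_i=0$.

The pullback by $\Phi$ of the bi-invariant $3$-form is exact, by the definition of a quasi-Hamiltonian space. So the image of $\Phi^*\tau$ in $H^3(M;\Z)$ is torsion, and hence zero. The map $H_G^3(M;\Z)\to H^3(M;\Z)$ is injective because $BG$ is $3$-connected. Thus \eqref{eq:obstructions} holds, and the theorem follows from Theorem~\ref{thm:LH} and Proposition~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:BZ} and~\ref{thm:MNN}, $Q:=K_G^*(G^{2g})$ is an exterior algebra over $R(G)$ on $2gr$ classes which pull back to the $b_j(V_i)$.

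The attaching map $w$ of the $2$-cell of $\Sigma$ is stably null-homotopic. A stable null-homotopy determines a stable map $S^2\to\Sigma$ of degree one. Since $\bX$ is an infinite loop $G$-space, it also determines a based null-homotopy of $w^*:(\Omega\bX)^{2g}\to\Omega\bX$, and hence of $\iota\Phi$. For this choice, the map $\calM_g\to\bB$ is the composite
\[
\Map_*(\Sigma,BG)\to\Map_*(\Sigma,\bX)\to\Map_*(S^2,\bX),
\]
in which the second arrow is the slant product with $[\Sigma]$. Thus $f_i=f(V_i)$, and the two definitions of $\calD$ agree. Parts (2) and (4) follow from Theorem~\ref{thm:LH} and Proposition~\ref{prop:reduction}.

For part (1), put $H=K_*^G(\calM_g)$ and $H^\vee=\Hom_\calO(H,\calO)$. Both are modules over $Q\otimes_{R(G)}\calO$, with $Q$ acting by cap product. The isomorphism \eqref{eq:trivial} comes from a map over $G^{2g}$, so it is $Q$-linear. Since $H$ is finitely generated and projective, we may dualize it to obtain
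\[
H^\vee\otimes_\calO\calB\cong Q\otimes_{R(G)}\calB.
\]
The inclusion of the fibre over $(e,\dots,e)$ gives a map $\calO\to H$, with dual $H^\vee\to\calO$. After base change to $\calB$, this dual becomes the augmentation $Q\otimes\calB\to\calB$, which is surjective with nilpotent kernel. By faithful flatness, there is an even element $\varphi\in H^\vee$ mapping to $1\in\calO$. Its image in $Q\otimes\calB$ is a unit. By faithful flatness again, $H^\vee$ is the free $Q\otimes\calO$-module on $\varphi$. Equivalently, the map
\[
H\to\Hom_{R(G)}(Q,\calO),\qquad y\mapsto\bigl(a\mapsto\varphi(\pi^*a\cap y)\bigr),
\]
is an isomorphism. Taking $R(G)$-duals gives the isomorphism
\[
Q\otimes_{R(G)}K_G^*(\Omega G)\to K_G^*(\calM_g),\qquad a\otimes v\mapsto\pi^*a\cdot(v\circ\varphi).
\]
The class $v\circ\varphi$ restricts to $v$ on the fibre. This proves (1).

For part (3), give $K_G^*(\calM_g)=\Hom_{R(G)}(H,R(G))$ the topology of pointwise convergence, with $R(G)$ discrete. It is complete. Every element of $H$ is carried by a finite $G$-complex, so the subalgebra in (2) is dense in this topology. By localization, every element of $H$ has a nonzero $R(T)$-multiple which is carried by finitely many components of the fixed set. Conversely, each component has finite free $K$-homology. So restriction to the fixed set is injective, and our topology is the one induced by the product topology. Being complete, the image is closed. Lemma~\ref{lem:formulas} now gives (3).
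\end{proof}

We next allow marked points. Let $\mathcal C_1,\dots,\mathcal C_n$ be conjugacy classes. Then $M=G^{2g}\times\mathcal C_1\times\dots\times\mathcal C_n$ is quasi-Hamiltonian, with moment map $\prod[a_j,a_{j+g}]\prod c_i$ \cite{AMM}. The set $\Phi^{-1}(e)$ consists of the representations of the fundamental group of the $n$-punctured surface with these local holonomies.

\begin{corollary}\label{cor:parabolic}
For any conjugacy classes $\mathcal C_i=G/L_i$, the ring $K_G^*(\Phi^{-1}(e))$ is torsion-free. If every $\pi_1L_i$ is torsion-free, for instance if each class is central or regular, then all the conclusions of Theorem~\ref{thm:general} hold.
\end{corollary}

\begin{proof}
Each $R(L_i)$ is a direct summand of $R(T)$, hence free over $R(G)$. So $K_G^*(M)$ is free. The torsion subgroup of $H^3(M;\Z)$ is isomorphic to that of $H_2(M)=\prod\pi_1L_i$. This gives the second assertion.

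In general, the proof of Theorem~\ref{thm:general} shows that $\Phi^*dV_i=0$ and that $\Phi^*\tau$ is torsion. Therefore \eqref{eq:obstructions} holds after pulling back to $M'=G^{2g}\times(G/T)^n$. Let $\calM'\to M'$ be the pullback of $\calM$. By Theorem~\ref{thm:LH}, $K_G^*(\calM')$ is torsion-free. The map $\calM'\to\calM$ is the flag bundle of a principal $\prod L_i$-bundle, so $K_G^*(\calM)\to K_G^*(\calM')$ is split injective by holomorphic induction. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

\begin{remark}
We have not listed the relations among the generators of $K_G^*(\Phi^{-1}(e))$. Torsion-freeness shows that they are exactly the relations which hold rationally. When $e$ is a regular value, the quotient is a compact symplectic orbifold, and its index pairing is rationally nondegenerate by Kawasaki's formula \cite{Kaw} and Poincar\'e duality. A polynomial in the generators then vanishes if and only if its product with every monomial has index zero.
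\end{remark}

\begin{remark}\label{rem:sharp}
The Pontryagin ring $H_*(F_4;\F_3)$ is not commutative \cite{Ar}, so the commutator map of $F_4$ is nonzero on reduced mod $3$ cohomology. Hence for $G=F_4$ and $g\ge1$ the map $\pi^*$ is not injective mod $3$, and the Leray--Hirsch theorem fails in integral cohomology.

The line bundle $\calD$ cannot in general be omitted from the generators. If we forget the group action and restrict to the bottom sphere of $\Omega G$, then $\lambda^nf(V)$ is divisible by the Dynkin index of $V$ for all $n\ge1$. For $E_8$ this index is always a multiple of $60$.
\end{remark}

Finally, we obtain the extension of the last corollary of \cite{HJS} to all of these spaces.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:general}, and in particular for $\calM=\calM_g$, we have $K_G^*(\calM)=K_T^*(\calM)^W$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:general} and \eqref{eq:basechange}, $K_T^*(\calM)$ is a product of copies of $R(T)$, with $W$ acting on each factor in the usual way. Its invariants form the corresponding product of copies of $R(G)$.
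\end{proof}

\end{document}
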